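# Bounding CKM Mixing with a Fourth Family at Two Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\rho$ parameter gives the leading electroweak constraint on CKM mixing with a heavy chiral family. Its two loop Yukawa correction has been known only without mixing, and only when the Higgs boson or one quark of the doublet is massless. We obtain it for arbitrary masses, any number of families and any unitary CKM matrix. The result contains a term quartic in the CKM matrix that was absent from earlier bounds. For fourth family quarks of 500 GeV we find $|\sin\theta_{34}|<0.11$ at 95% CL for any mass splittings, and $|\sin\theta_{34}|<0.066$ with the splittings fixed. The previous two loop estimate was 0.17.

## Introduction

A chiral family does not decouple. If it mixes with the known quarks it breaks custodial symmetry even when its own quarks are degenerate. Chanowitz [1] showed that the resulting shift of the $\rho$ parameter constrains the mixing more strongly than $Z\to\bar bb$ does, and found $|\sin\theta_{34}|<0.35$ to $0.14$ for $m_{t'}=300$ to 600 GeV. Later work added Higgs mass constraints [2] and the full CKM dependence at one loop [3]. A one loop fit including Higgs data reached a limit of roughly 0.08 near 600 GeV [4]. Higgs production and decay rates then excluded the perturbative four family model with one Higgs doublet at $5.3\sigma$ [5]. The electroweak bound is independent of those rates.

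The Yukawa couplings involved are large, so the bound needs the two loop correction. Two special cases are available:

- an unmixed doublet with arbitrary masses and $m_H=0$ [6,7];
- an unmixed doublet with one massless member and arbitrary $m_H$ [8,9].

Ref. [1] noted that no calculation covered both quark masses together with $m_H$. It applied the second case to each quark pair and assigned a 100% error to the $tb'$ term. To our knowledge the gap has remained open, and no two loop calculation includes mixing.

Here we give the complete correction. Two parts are new: the Higgs mass dependence for two massive quarks, and a term quartic in the CKM matrix. The second is about twice as large as the pairwise terms, and without it a two loop bound does not refer to a definite mixing angle. We state the result, derive and check it, and then apply it to $\theta_{34}$.

## Nondecoupling corrections

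We consider one Higgs doublet and any number of chiral families, in the gaugeless limit of [8]. Let $x_i$ and $y_j$ be the squared pole masses of the up and down quarks, and let $z=m_H^2$. Masses of equal charge are taken to be distinct or zero. The CKM matrix $V$ is defined in the $\overline{\rm MS}$ scheme at scale $\mu$. We write
$$\Delta\rho=1-\frac1\rho,\qquad \kappa=\frac{G_F}{8\sqrt2\pi^2}=\frac1{16\pi^2v^2},$$
$$\eta=x-y,\qquad\sigma=x+y,\qquad\lambda=\ln\frac xy,\qquad {\rm Sym}\,f=f(x,y)+f(y,x).$$

Through two loops in the Yukawa couplings,
$$
\begin{aligned}
\Delta\rho={}&N_C\kappa\sum_{ij}|V_{ij}|^2\,\big[F(x_i,y_j)+\kappa R(x_i,y_j)\big]\\
&-N_C\kappa^2\sum_{i<l}\sum_{j<k}\Lambda_{iljk}\big[J(x_i,x_l;y_j,y_k)+J(y_j,y_k;x_i,x_l)\big].
\end{aligned}\tag{1}
$$
Here $\Lambda_{iljk}={\rm Re}(V_{ij}V^*_{lj}V_{lk}V^*_{ik})$, and $F=\sigma-2xy\lambda/\eta$ is the one loop function [10]. Leptons with Dirac neutrinos add the same expression with $N_C=1$.

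The pair function is
$$
R=R_0-2z\int_0^\infty\!\frac{\mathcal H(K)\,dK}{K+z}
-2\,{\rm Sym}\left[x^2\frac{\partial F}{\partial x}\int_0^1\!dw\,(1+w)\ln\!\Big(1+\frac{wz}{(1-w)^2x}\Big)\right],\tag{2}
$$
where
$$
\mathcal H=\frac32\left\{{\rm Sym}\Big[\frac x\eta(K^2+6Kx+10x^2-2xy)\,C\Big]+\Big(K+3\sigma+\frac{2\eta^2}K\Big)B-K-4\sigma-\frac{2xy\lambda}\eta\right\},\tag{3}
$$
$$
C=\frac12\int_0^1\!\frac{dw}{x+w(1-w)K},\qquad B=-\int_0^1\!dw\,\ln\Big(1+\frac{w(1-w)K}{wx+(1-w)y}\Big).
$$
The term $R_0$ is the known result for $m_H=0$ ([6]; eq. (21) of [7]). With $r=y/x$,
$$
\begin{aligned}
\frac{R_0}{x^2}={}&22-24r+22r^2+\frac{2+r+19r^2-9r^3+3r^4}{1-r}\ln r-\frac{2r^3(3-r^2)}{(1-r)^2}\ln^2r\\
&+\frac{1-r}{r}\big[(1-r)(3-2r+3r^2)+2(1+r^3)\ln r\big]\ln|1-r|-12(1-r^2)\,{\rm Li}_2(1-r).
\end{aligned}\tag{4}
$$

The quartic function does not depend on $m_H$. With $a_n=1/(P+x_n)$ and $b_n=1/(P+y_n)$,
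$$
J(x_1,x_2;y_1,y_2)=4\int_0^\infty\!dP\,P^2(b_1-b_2)\Big[P(a_1-a_2)^2\,\delta\omega(P)+\sum_{n=1,2}x_na_n^2\,{\rm Re}\,\delta\omega(-x_n)\Big],\tag{5}
$$
where $\delta\omega(P)=\omega(P,y_1)-\omega(P,y_2)$ and
$$
\omega(P,y)=P+\frac{5y}2+\frac{y^2}{2P}-\frac{P+3y}2\ln\frac y{\mu^2}-\frac{(P+y)^3}{2P^2}\ln\Big(1+\frac Py\Big).\tag{6}
$$

Gluon exchange conserves flavor. It is included by replacing $F$ in (1) by $F-(2\alpha_S/3\pi)F_S$, with the known function [11]
$$
F_S=\sigma+\frac{2xy\lambda}\eta+2\eta\,{\rm Li}_2\Big(1-\frac yx\Big)-\Big(y+\frac{2xy\sigma}{\eta^2}\Big)\lambda^2 .\tag{7}
$$

## Two loop calculation

**The integrand.** We work in $d=4-2\epsilon$ Euclidean dimensions and couple the left handed doublets to a constant background field $A_\mu\tau$, with $\tau=\tau_1$ or $\tau_3$:
$$
\mathcal L=\bar\psi{\not\!\partial}\psi+i\bar\psi_L{\not\!\!A}\,\tau\psi_L+(\bar\psi_L\Phi\mathcal M\psi_R+{\rm h.c.})+\frac{v^2}4{\rm tr}\,|\partial\Phi+iA\tau\Phi|^2+\mathcal V(\Phi).
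$$
Here $\Phi=1+e_\alpha\phi_\alpha/v$, with $e_\alpha=(1,i\tau_a)$ and $\phi_\alpha=(h,\pi_a)$. The effective potential at order $A^2$ is $\frac12f_\tau^2A^2$. The Fermi constant fixes $f_1^2=v^2$, and $\Delta\rho=(f_1^2-f_3^2)/v^2$.

We expand about the exact vacuum, so tadpoles are absent and the $\pi_a$ are massless. Purely scalar graphs and counterterms are custodially symmetric and cancel in the difference. One two loop vacuum graph remains, a fermion loop crossed by a scalar. It contains only three independent vectors, so no $\epsilon$ tensor arises and $\gamma_5$ can be taken to anticommute.

The fermions carry momenta $p$ and $q$, and the scalar carries $k=q-p$. Set $P=p^2$, $Q=q^2$, $K=k^2$ and $s=p\cdot q$. A prime means $p\to q$. Define the isospin and flavor matrices
$$X=\mathcal M\mathcal M^\dagger,\qquad D=(P+X)^{-1},\qquad E=XD.$$
Eliminating $\psi_R$ gives the inverse left handed propagator $i({\not\!p}+{\not\!\!A}\,\tau+X{\not\!p}/P)$. To order $A^2$,
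$$
\begin{aligned}
g\equiv i\langle\psi_L\bar\psi_L\rangle&={\not\!p}\,D-{\not\!p}{\not\!\!A}{\not\!p}\,D\tau D+{\not\!p}{\not\!\!A}{\not\!p}{\not\!\!A}{\not\!p}\,D\tau D\tau D,\\
\beta\equiv\mathcal M\langle\psi_R\bar\psi_L\rangle&=E-{\not\!\!A}{\not\!p}\,E\tau D+{\not\!\!A}{\not\!p}{\not\!\!A}{\not\!p}\,E\tau D\tau D,\\
\varrho\equiv i\mathcal M\langle\psi_R\bar\psi_R\rangle\mathcal M^\dagger&={\not\!p}\,E+{\not\!\!A}\,E\tau E-{\not\!\!A}{\not\!p}{\not\!\!A}\,E\tau D\tau E .
\end{aligned}
$$
The scalar propagator is $\Delta=[(k+A\Theta)^2+z\Pi_h]^{-1}$, where $\tau e_\alpha=e_\beta\Theta_{\beta\alpha}$ and $\Pi_h$ projects on $h$. With two component spinor traces, the vacuum graph is
$$
\frac{N_C}{v^2}\,{\rm Re}\int\!\frac{d^dp\,d^dq}{(2\pi)^{2d}}\;\Delta_{\alpha\beta}\,{\rm Tr}\big[e_\alpha\,\beta\,e_\beta\,\beta'-e_\alpha\,\varrho\,e_\beta^\dagger\,g'\big].\tag{8}
$$

Let $\Delta_h=1/(K+z)$, $\Delta_\pi=1/K$ and $\Delta_\pm=\Delta_h\pm\Delta_\pi$. For a matrix $Z$ let $\tilde Z={\rm tr}Z-Z$, with the trace over isospin only. For isospin diagonal $Z$ this exchanges the up and down blocks. The identity $\tau_aZ\tau_a=Z+2\tilde Z$ gives the contractions in table 1.

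| Order | $\Delta_{\alpha\beta}\,e_\alpha Ze_\beta^\dagger$ | $\Delta_{\alpha\beta}\,e_\alpha Ze_\beta$ |
|---|---|---|
| $A^0$ | $\Gamma_+(Z)=\Delta_+Z+2\Delta_\pi\tilde Z$ | $\Gamma_-(Z)=\Delta_-Z-2\Delta_\pi\tilde Z$ |
| $A^1$ | $-2k{\cdot}A\,\Delta_\pi(\Delta_-\{\tau,Z\}+2\Delta_\pi\tau\,{\rm tr}Z)$ | $-2k{\cdot}A\,\Delta_\pi\big(\Delta_h[\tau,Z]+\Delta_\pi(\{\tau,Z\}-2\tau\,{\rm tr}Z)\big)$ |
| $A^2$ | $4(k{\cdot}A)^2\Delta_\pi^2\Delta_-\,\tau Z\tau$ | $-4(k{\cdot}A)^2\Delta_\pi^2\Delta_-\,\tau Z\tau$ |

*Table 1: Isospin contractions. At order $A^2$ only the part that depends on $\tau$ is shown.*

We average over the direction of $A$ and subtract $\tau=\tau_3$ from $\tau=\tau_1$. Let $\gamma=1-2/d$ and $W=D-\tilde D$, and normalize $\int_p$ so that it becomes $\int P\,dP$ in four dimensions. The one loop term is then $\gamma N_C\kappa\int_pP\,{\rm Tr}\,W^2$, which gives $F$. The two loop term has the form $2N_C\kappa^2\int_p\int_q\mathcal I$.

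The two insertions of $A$ can lie (a) on the same fermion line, (b) on different fermion lines, (c) on a fermion line and the scalar, or (d) both on the scalar. Class (a) is a self energy insertion:
$$
\Delta\rho_a=4\gamma N_C\kappa^2\!\int_p\!P\,{\rm Tr}[DWD\,\Sigma],\qquad
\Sigma=\int_q\Big(\{X,\Gamma_-(E')\}-s\,\Gamma_+(E')+\frac sPX\Gamma_+(D')X\Big).\tag{9}
$$

A shift $\delta X$ changes the one loop term by $-4\gamma N_C\kappa\int_pP\,{\rm Tr}[DWD\,\delta X]$. Renormalization therefore subtracts a constant matrix from $\Sigma$. Its diagonal entries are ${\rm Re}\,\Sigma_{ii}(P=-x_i)$, which makes the $x_i$ pole masses. Its off-diagonal entries are those of $-\frac32\{X,\tilde X\}/\bar\epsilon$, where $1/\bar\epsilon$ is the $\overline{\rm MS}$ pole. This defines $V(\mu)$.

In classes (b), (c) and (d), each flavor trace can be ordered cyclically as a function of the up block of $X$ times a function of the down block. The same holds in class (a), except for charged Goldstone exchange in ${\rm Tr}[D\tilde DD\Sigma]$. All other terms are therefore sums of single doublet expressions weighted by $|V_{ij}|^2$. Two quantities remain to be computed: $R-R_0$ for one doublet, and the excess of the exceptional term over its pairwise form.

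**Dependence on the Higgs mass.** The integrand is linear in $\Delta_h$. Subtracting its value at $z=0$ replaces $\Delta_h$ by $\Delta_-=-z/[K(K+z)]$. This makes all integrations converge, so we can set $d=4$.

Put $a=1/(P+x)$, $b=1/(P+y)$ and
$$\nu=sQ+PQ-2s^2=\tfrac12[(P+K)Q-(P-K)^2].$$
The coefficient of $\Delta_h$ in $\mathcal I$ is Sym of the sum of the terms in the middle column of table 2.

We integrate over $p$ at fixed $k$, using $ab=(b-a)/\eta$ and $2s=P+Q-K$. The integrals that occur are
$$
C=\int_pa^2a',\qquad B=\int_pa(b'-b),\qquad u=\int_pa(a'-b'),\qquad \chi=\int_pa(b-a)=1-\frac{y\lambda}\eta .
$$
Feynman parameters give two relations among them,
$$
u=2-(K+4x)C-B-\chi,\qquad (K+4x)\int_p(2a^3a'+a^2a'^2)=\frac1x+2C.\tag{10}
$$

| Class | Term | Integral over $p$ |
|---|---|---|
| a | $xa^2(a-b)a'[2xP+s(x-P)]$ | $x\big[\big(\frac K2+4x-\frac{x(K+4x)}\eta\big)C-x(K+4x)\int_p a^3a'+\frac12-\frac{\sigma\chi}{2\eta}-\frac{4xy+\sigma^2+K\sigma}{2\eta^2}u\big]$ |
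| b | $-xy(s+Q)aba'b'$ | $xy(K+4x)u/\eta^2$ |
| b | $x^2(s+Q)a^2a'^2$ | $x^2\big[2C-\frac12(K+4x)\int_p a^2a'^2\big]$ |
| c | $2x(Q-s)(xa-yb)a'b'/K$ | $\eta^2B/(2K)-xu$ |
| c | $2xy(Q-s)aba'/K$ | $-xy(B/K+u/\eta)$ |
| c | $-2x^2(Q-s)a^2a'/K$ | $2x^2[1-(K+2x)C]/K$ |
| c | $-\nu[(xa+yb)a'b'-2xaa'^2]/K$ | $-x\big[(K+3x)(C+\frac u\eta)-(1-\frac xK)u+(1+\frac xK)\chi\big]$ |
| d | $2(xa-yb)(x+s)a'/K$ | $\eta^2B/(2K)-xu$ |

*Table 2: Terms containing the Higgs propagator. Sym is understood in the last two columns.*

Add the last column, using the second relation in (10) and ${\rm Sym}(x\chi/\eta)=1$. The sum is
$$
{\rm Sym}\Big\{-x\Big[\frac xK+\frac{3K+9x-y}{2\eta}\Big]u-x\Big[\frac K2+\frac{4x^2}K+\frac{x(K+4x)}\eta\Big]C+\frac{\eta^2-xy}KB-\frac x2+\frac{2x^2}K-x\Big(1+\frac xK\Big)\chi\Big\}.
$$
Eliminating $u$ with the first relation in (10) gives the function $\mathcal H$ of (3). At large $K$ its terms of order $K$ and $K^0$ cancel. The remaining integral, $2\int K\,dK\,\Delta_-\mathcal H$, is the second term of (2).

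For the mass counterterm define
$$
I_n(P,y,z)=\int_0^1\!dw\,w^n\Big[\frac1{\bar\epsilon}-\ln\frac{(1-w)y+wz+w(1-w)P}{\mu^2}\Big].
$$
Higgs exchange contributes $2x^2I_0+x(x-P)I_1$ to $\Sigma$, with arguments $(P,x,z)$. At $P=-x$ this is $2x^2(I_0+I_1)$. Subtracting its value at $z=0$ and multiplying by $\partial F/\partial x$ gives the last term of (2).

**The quartic term.** By (9), charged Goldstone exchange contributes $2\sum_kV_{ik}V^*_{lk}\Sigma^k_{il}$ to the up block of $\Sigma$, where
$$
\Sigma^k_{il}=-(x_i+x_l)y_kI_0+(x_ix_l-Py_k)I_1
$$
and the arguments are $(P,y_k,0)$. Let a hat denote subtraction of the counterterm, and omit the overall factor $N_C\kappa^2$. The exceptional term and its pairwise form are
$$
-8\gamma\int_pP\sum_{iljk}\Lambda_{iljk}\,b_ja_ia_l\hat\Sigma^k_{il}
\qquad\text{and}\qquad
-8\gamma\int_pP\sum_{ij}|V_{ij}|^2\,b_ja_i^2\hat\Sigma^j_{ii}.
$$
The second is already counted in $\sum|V_{ij}|^2R$. Unitarity gives $\sum_l\Lambda_{iljk}=\delta_{jk}|V_{ij}|^2$, and $\Lambda$ is symmetric in $i,l$. The excess is therefore
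$$
8\gamma\int_pP\sum_{i<l}\sum_{jk}\Lambda_{iljk}\,b_j\big[a_i^2\hat\Sigma^k_{ii}+a_l^2\hat\Sigma^k_{ll}-2a_ia_l\hat\Sigma^k_{il}\big].\tag{11}
$$

Set $\omega=2y_kI_0+(P-y_k)I_1$, whose finite part is (6). Since $x_ia_i-x_la_l=-P(a_i-a_l)$, the unsubtracted bracket in (11) equals $P(a_i-a_l)^2\omega(P)$. On shell $\Sigma^k_{nn}=-x_n\omega(-x_n)$, so the diagonal counterterms add $\sum_{n=i,l}x_na_n^2\,{\rm Re}\,\omega(-x_n)$.

For $i\ne l$ the sums of $\Lambda$ over $j$ and over $k$ both vanish. Terms independent of $k$ thus drop out. The remaining pole, including the off-diagonal counterterm, is
$$
\frac{3y_k}{2\bar\epsilon}\big[P(a_i-a_l)^2+x_ia_i^2+x_la_l^2-(x_i+x_l)a_ia_l\big]=0.\tag{12}
$$
The same vanishing sums imply
$$\sum_{jk}\Lambda_{iljk}\,b_j\omega_k=-\sum_{j<k}\Lambda_{iljk}(b_j-b_k)(\omega_j-\omega_k).$$
The integral now converges, and at $d=4$ it gives the first $J$ in (1). The down block gives the second. This completes the derivation.

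**Checks.** First take $x=1$, $y=0$ and $\vartheta=2\arcsin(\sqrt z/2)$ with $z<4$. The second and third terms of (2) integrate to
$$
6-3z-3(z+2)\ln z+\frac{5z-2}{2z}\pi^2-\frac3z(z-1)^2(z-2){\rm Li}_2(1-z)-6(z^2-6z+10)\sqrt{\frac z{4-z}}\,{\rm Cl}_2(\vartheta)
$$
and
$$
-z+\Big(\frac{z^2}2-3z\Big)\ln z-\frac12\sqrt z\,(4-z)^{3/2}(\pi-\vartheta).
$$
Adding $R_0=19-2\pi^2$ reproduces the full function $\rho^{(2)}(z)$ of [9].

Second, at $z=0$ the on-shell value of $\Sigma$ agrees with the mass counterterm in eq. (9) of [7]. We have also integrated (8) analytically at $z=0$ and recovered (4).

Third, for two families write $s_{34}=\sin\theta_{34}$ and $c_{34}=\cos\theta_{34}$, so that $\Lambda=-s_{34}^2c_{34}^2$. The coefficient of $N_C\kappa s_{34}^2$ at one loop is
$$F_{\rm mix}=2(x_2-x_1)\int dP\,P^2a_1a_2(b_1-b_2).$$
Equations (5) and (12) give
$$
\frac{\partial J}{\partial\ln\mu^2}=-3\,\frac{x_2+x_1}{x_2-x_1}(y_2-y_1)F_{\rm mix}.
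$$
This cancels the known running of the mixing angle [12],
$$
\frac{ds_{34}^2}{d\ln\mu^2}=3\kappa s_{34}^2c_{34}^2\Big[\frac{x_2+x_1}{x_2-x_1}(y_2-y_1)+(x\leftrightarrow y)\Big].
$$
The pairwise terms alone are not invariant under a change of $\mu$.

## Bounds on $\theta_{34}$

Take $m_b=0$ and 3–4 mixing only, and let $G=F-(2\alpha_S/3\pi)F_S+\kappa R$. With $x_t=m_t^2$, $x_4=m_{t'}^2$ and $y_4=m_{b'}^2$, the quark contribution in excess of the Standard Model is
$$
\begin{aligned}
\Delta\rho_4=3\kappa\Big\{&c_{34}^2G(x_4,y_4)+s_{34}^2\big[G(x_4,0)+G(x_t,y_4)-G(x_t,0)\big]\\
&+\kappa s_{34}^2c_{34}^2\big[J(x_t,x_4;0,y_4)+J(0,y_4;x_t,x_4)\big]\Big\}.
\end{aligned}\tag{13}
$$
For $m_{t'}=m_{b'}=\mu=M$ and $\xi=\kappa M^2$ we write this as
$$
\Delta\rho_4=3\xi s_{34}^2\,\mathcal K,\qquad \mathcal K=\mathcal K_1-\frac{2\alpha_S}{3\pi}\mathcal K_S+\xi\,(\mathcal K_R+c_{34}^2\mathcal K_J).\tag{14}
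$$

The limit $m_t\ll M$ is simple. In units of $M$, each $J$ is
$$
-4\int_0^\infty\frac{dP}{(1+P)^3}\Big[2P+\frac52+\frac1{2P}+\frac P2\ln P-\frac{(1+P)^3}{2P^2}\ln(1+P)\Big]=-5 .
$$
For general $\mu$, with $L=\ln(\mu^2/M^2)$, this gives $\mathcal K_J=-2(5+6L)$.

In this limit the angle can be traded for an observable, the low energy $Wtb$ coupling $V^{\rm eff}_{tb}$. That coupling has no proper vertex correction. Charge conservation forbids exchanging a charged Goldstone boson across the vertex, and the neutral scalars do not couple to massless quarks.

Only the self energy contributes. At $P=0$ it adds $2\kappa\tilde XI_1$ to the left handed kinetic matrix and multiplies $\mathcal M$ by $1+2\kappa\tilde XI_0$, with $I_0=1+L$ and $I_1=\frac34+\frac12L$. Each massless field is rescaled by $1-s_{34}^2\xi I_1$ and acquires a heavy admixture of magnitude $2s_{34}c_{34}\xi I_0$. Hence $V_{tb}^{\rm eff}=c_{34}[1+s_{34}^2\xi(4I_0-2I_1)]$, or
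$$
1-|V_{tb}^{\rm eff}|^2=s_{34}^2\big[1-c_{34}^2\,\xi\,(5+6L)\big].
$$
The same factor $5+6L$ appears, and we obtain the scheme independent relation
$$
\Delta\rho_4=6\xi\,\big(1-|V_{tb}^{\rm eff}|^2\big)\Big[1-\frac{2\alpha_S}{3\pi}\Big(1+\frac{\pi^2}3\Big)+\xi\,\rho^{(2)}\Big(\frac{m_H^2}{M^2}\Big)\Big].\tag{15}
$$
The pairwise prescription of [1] is thus correct in this limit, provided its angle is read as the low energy coupling rather than the Lagrangian parameter at the scale $M$.

For the masses of interest $m_t$ is not negligible. Table 3 gives the coefficients for $m_t=172.5$ GeV and $m_H=125.1$ GeV [13], with $\alpha_S=0.10$. They were evaluated by hand from (2)–(7). For the $tb'$ pair the $K$ integral in (2) was taken to first order in $z$,
$$
3z\Big\{\frac{4(x^2+y^2)}\eta\Big[{\rm Li}_2\Big(1-\frac yx\Big)+\frac{\lambda^2}4\Big]-\sigma\lambda^2+\frac{5xy\lambda}\eta-\frac{13\sigma}2\Big\},
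$$
and contributes only about 0.02 or less to $\mathcal K_R$.

| $M$ (GeV) | $\xi$ | $\mathcal K_1$ | $\mathcal K_S$ | $\mathcal K_R$ | $\mathcal K_J$ | $\mathcal K$ |
|---|---|---|---|---|---|---|
| 300 | 0.0094 | 0.907 | 3.61 | −4.4 | −7.4 | 0.72 |
| 400 | 0.0167 | 1.231 | 4.83 | −4.4 | −7.8 | 0.92 |
| 500 | 0.0261 | 1.425 | 5.59 | −4.2 | −8.2 | 0.98 |
| 600 | 0.0376 | 1.551 | 6.10 | −4.0 | −8.5 | 0.95 |

*Table 3: The coefficients in (14). The last column is for $c_{34}\simeq1$.*

We use the Particle Data Group fit [14] of the oblique parameters [15] with $U=0$. It gives $S=-0.05\pm0.07$ and $T=0.00\pm0.06$, with correlation 0.93. The quarks contribute $\alpha T=\Delta\rho_4$, with $\alpha=1/128$. As in [1], limits are set at $\Delta\chi^2=3.84$. The fourth neutrino is Dirac and unmixed, and the new leptons are heavy enough for the oblique description to apply. We give two limits.

*Any spectrum.* With $S$ left free, the fit requires $T<0.12$. The leptons and the term $G(x_4,y_4)$ can only increase $T$ in the perturbative regime. This is because $F\ge0$, while $R$ and $F_S$ vanish with $F$ at equal masses and are relative corrections of order $\xi$ and $\alpha_S$. At fixed $M^2=(x_4+y_4)/2$, a quark mass splitting adds a positive quadratic term to (13) and a linear term of order $s_{34}^2$. It can therefore lower $\Delta\rho_4$ only at order $s_{34}^4$. Up to that order, $3\xi s_{34}^2\mathcal K<0.12\,\alpha$ for any splittings and any value of $S$.

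*Fixed spectrum.* Ref. [1] fixes the masses at values preferred for $\theta_{34}=0$ and then increases the angle. To follow that procedure, we take degenerate quarks and choose the lepton splitting so that $T$ at $\theta_{34}=0$ has the value preferred for the corresponding $S$. Mixing does not change $S$ at one loop. It may therefore add at most $1.96\times0.06\sqrt{1-0.93^2}=0.043$ to $T$.

| $M$ (GeV) | Ref. [1], two loop estimate | Any spectrum, one loop | Any spectrum, two loops | Fixed spectrum, two loops |
|---|---|---|---|---|
| 300 | 0.35 | 0.19 | **0.21** | **0.13** |
| 400 | 0.22 | 0.12 | **0.14** | **0.085** |
| 500 | 0.17 | 0.092 | **0.11** | **0.066** |
| 600 | 0.14 | 0.073 | **0.093** | **0.056** |

*Table 4: 95% CL upper limits on $|s_{34}|$ at $\mu=M$. The entries from [1] are for $m_{t'}=M$ and $m_{b'}=M-55$ GeV. Our limits scale as the square root of the allowed shift in $T$.*

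The limits also cover mixing with the first two families. If the five lightest quarks are massless, unitarity reduces (1) to a function of the $|V_{ib'}|^2$ alone. To first order in these quantities,
$$
\Delta\rho_4=3\xi\big[\mathcal K\,|V_{tb'}|^2+\mathcal K^0\,(|V_{ub'}|^2+|V_{cb'}|^2)\big],
$$
where $\mathcal K^0$ is $\mathcal K$ at $m_t=0$. For the four masses $\mathcal K^0=1.64,\ 1.53,\ 1.40,\ 1.23$, always larger than $\mathcal K$. Table 4 therefore bounds the total mixing $(1-|V_{t'b'}|^2)^{1/2}$.

We have neglected terms suppressed by $m_Z^2/M^2$, including $U$, and the $Z\bar bb$ vertex correction. At the limits in table 4 the vertex correction shifts $R_b$ by at most about a third of its error. For an unmixed doublet with $m_H=0$, the three loop Yukawa term has relative size $83\,\xi^2$ [16], or 12% at 600 GeV. Taking this as a guide, we estimate that omitted terms affect the limits by 5 to 10%. We do not extend the table to larger masses.

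## Discussion

Equation (1) gives the $O(G_F^2m^4)$ correction to $\rho$ for the most general Dirac Yukawa sector of sequential families with one Higgs doublet. It contains the results of [6–9] as special cases. It removes the 100% uncertainty that [1] assigned to the two loop $tb'$ term, and it supplies the quartic term that ties the bound to a definite angle.

The fixed spectrum limits are about 2.6 times stronger than those of [1], and at 600 GeV they lie below the one loop limit of [4]. This numerical gain comes from the measured Higgs mass and the newer data. The two loop terms act in the opposite direction. At 600 GeV the Yukawa and QCD corrections together remove almost 40% of the one loop effect, so a one loop analysis understates the allowed $\overline{\rm MS}$ angle by more than 20%. The limit for any spectrum is numerically comparable to that of [4], but it holds at two loops and uses neither $S$ nor the Higgs rates.

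These bounds do not revive the minimal four family model. It remains excluded by the Higgs rates [5], and promptly decaying quarks in this mass range are excluded by direct searches. Its positive contribution to $S$ is also disfavored by the fit we have used, so the fixed spectrum limit is measured from a poor best fit. Any extension that evades these constraints will add its own contribution to $\rho$, which must be combined with (1). Our limits rest on a published oblique fit, and a full global fit at this order would also require the two loop corrections to $S$ and to the $Z\bar bb$ vertex.
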